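\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\T{\mathbb{T}}
\newcommand\PP{\mathbb{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cO{\mathcal{O}}
\newcommand\cV{\mathcal{V}}
\newcommand\MV{\mathrm{MV}}
\newcommand\iZ{\mathrm{int}_{\Z}}
\DeclareMathOperator{\Fine}{Fine}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Birational boundedness of sparse complete intersections}
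\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Newton polytopes, mixed degree, mixed volume, Calabi--Yau varieties}

\begin{abstract}
Let $X$ be a $d$-dimensional component of the solution set of a generic system of Laurent polynomials. We prove that $X$ is uniruled or birational to a hypersurface of degree at most $C\,p_r(X)$, where $p_r$ is the $r$-th plurigenus. The numbers $C$ and $r$ depend only on $d$, not on the supports or on the number of variables. In particular, all such varieties of Kodaira dimension zero are birationally bounded in each dimension. For the Batyrev--Borisov construction this is due to Borisov and Li. The proof first removes families of Newton polytopes of mixed degree zero. Our method also bounds the mixed volumes of an irreducible family of lattice polytopes in terms of its mixed degree and the number of interior lattice points of its Minkowski sum.
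\end{abstract}

\maketitle

\section{Definitions and motivation}

\subsection{Introduction}
A family of $m$ lattice polytopes in $\R^n$ determines a generic complete intersection of dimension $d=n-m$ in the torus $(\C^*)^n$. Nill \cite{Nill} introduced the mixed degree of such a family, partly because Calabi--Yau complete intersections of dimension $d$ come from irreducible families of mixed degree $d+1$. He expressed the hope that known results on polytopes of fixed degree would extend to families. The difficulty is that $n$ is unbounded for fixed $d$, while the finiteness theorems of the geometry of numbers depend on $n$.

We prove two finiteness theorems that are independent of $n$. The first says that, unless the complete intersection is uniruled, its dimension and a single plurigenus confine it birationally to a bounded family (Theorem~\ref{main}). There is no hypothesis on the polytopes. The second is a mixed version of the volume bounds of Hensley and of Haase, Nill and Payne (Theorem~\ref{hensley}). On the way we characterize uniruledness in terms of families of mixed degree zero (Theorem~\ref{reduction}).

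\subsection{Basic definitions}
Let $P_1,\dots,P_m\subset\R^n$ be lattice polytopes. For $I\subseteq[m]:=\{1,\dots,m\}$ put $P_I:=\sum_{i\in I}P_i$. We write $\iZ(P)$ for the set of lattice points in the relative interior of $P$, and call $P$ \emph{hollow} if this set is empty. The mixed volume $\MV$ is normalized to be $1$ on $n$ copies of a unimodular simplex. The \emph{Fine interior} of $P$ is
\[\Fine(P):=\{z\in\R^n:\langle u,z\rangle\ge\min\langle u,P\rangle+1\text{ for all }u\in\Z^n\setminus\{0\}\}.\]

\begin{definition}[\cite{Nill}]
The family is \emph{proper} if no $P_i$ is a point and $\dim P_{[m]}=n$. Its \emph{mixed degree} is then $n+1-c$, where $c$ is the least size of a set $I\neq\emptyset$ such that $P_I$ is not hollow, and $c=m+1$ if there is no such set. A proper family is \emph{irreducible} if $[m]$ is the only such set.
\end{definition}

\begin{definition}
Let $A_1,\dots,A_m\subset\Z^n$ be non-empty finite sets with convex hulls $P_1,\dots,P_m$, and let $d:=n-m\ge1$. Let $f_i$ be general complex Laurent polynomials with supports $A_i$. A \emph{sparse complete intersection} is an irreducible component $X$ of $\{f_1=\dots=f_m=0\}\subset\T:=(\C^*)^n$. It has dimension $d$.
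\end{definition}

We write $p_r(X)$ for the dimension of $H^0(rK)$ on a smooth projective model of $X$. A set of $d$-dimensional varieties is \emph{birationally bounded} if its members are birational to hypersurfaces of bounded degree in $\PP^{d+1}$.

\subsection{Motivation from algebraic geometry}
Sparse complete intersections are one of the main sources of Calabi--Yau varieties, above all through the construction of Batyrev and Borisov \cite{BB}, in which $P_{[m]}$ is reflexive. One may ask whether infinitely many families of a fixed dimension can be obtained by letting $n$ grow. Borisov and Li \cite{BL} proved birational boundedness for complete intersections with trivial canonical class of base point free divisors in suitable Fano varieties. This covers the reflexive case, and it is the closest predecessor of our work. Constructions beyond nef-partitions continue to be studied, e.g., in \cite{ACG}. We allow arbitrary supports and any nonnegative Kodaira dimension.

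\subsection{Relation to Ehrhart theory}
Hensley \cite{Hen} bounded the volume of a non-hollow lattice polytope in terms of its dimension and its number of interior lattice points. Haase, Nill and Payne \cite{HNP} proved Batyrev's conjecture that the degree and the leading coefficient of the $h^*$-polynomial already bound the volume. For families, $n$ polytopes forming a proper family in $\R^n$ have mixed degree zero if and only if their mixed volume is one \cite[Theorem~2.2]{Nill}, and these were classified by Esterov and Gusev \cite{EG}. For $n$ full-dimensional polytopes, Soprunov \cite{Sop} showed that $\MV(P_1,\dots,P_n)\le|\iZ(P_{[n]})|+1$. The equality case is mixed degree at most one, which was studied in \cite{BaBo}. These mixed results concern $d=0$. We treat $d\ge1$.

\subsection{Structure of the paper}
The results are stated in Section~2 and proved in Section~3. Several ingredients of the proofs have known sources. The idea of reducing to bounded codimension appears in \cite{BL}. We cut down log canonical centres as in Angehrn--Siu \cite{AS}, and we differentiate sections as in Ein--K\"uchle--Lazarsfeld \cite{EKL}. Pluricanonical forms on varieties of general type were extended from bounded centres in \cite{CJ,CL}. For the analogy between adjoint linear systems and the geometry of numbers see \cite{AI}.

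\section{Results on sparse complete intersections}

\subsection{Birational boundedness}
This is our main result.

\begin{theorem}\label{main}
For every $d\ge1$ there are positive integers $r=r(d)$ and $C=C(d)$ with the following property. Every $d$-dimensional sparse complete intersection $X$, in a torus of any dimension, is either uniruled or birational to a hypersurface in $\PP^{d+1}$ of degree at most $C\,p_r(X)$.
\end{theorem}

Uniruled varieties have no pluricanonical forms, and $p_r\le1$ in Kodaira dimension zero. Hence we obtain the following.

\begin{cor}
A $d$-dimensional sparse complete intersection is uniruled if and only if $p_{r(d)}=0$. The $d$-dimensional sparse complete intersections of Kodaira dimension zero are birationally bounded.
\end{cor}

For arbitrary varieties Theorem~\ref{main} is false, as projective K3 surfaces show. The linear dependence on $p_r$ is optimal for curves, since a plane model of a hyperelliptic curve of genus $g$ has degree at least $g+2$. Our constants are not explicit. The next example shows that one cannot take $r=1$, even if $p_1>0$.

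\begin{example}\label{ex}
Let $n=4$. Let $f_1$ have support $\{0,\pm e_1,\pm e_2,\pm e_3\}$, and let $f_2=x_4^2+x_1x_2\,g(x_3)$ with $g$ general of degree $k\ge1$. Then $X$ is birationally a double cover of a K3 surface, branched along the $k$ fibres $g(x_3)=0$. The polytope $P_1+P_2$ is hollow, because an interior lattice point $z$ would have $z_4=1$ and $|z_1-\frac12|+|z_2-\frac12|<1$. So $p_1(X)=1$ by \eqref{koszul} below. If $\omega$ is the $2$-form of the K3 surface, then $x_3^j\,\omega^{\otimes2}/g$ is a regular bicanonical form on the cover for $0\le j\le k$. Thus $p_2(X)>k$, and these surfaces are not birationally bounded.
\end{example}

\subsection{Mixed degree zero}
Suppose that a lattice projection $\R^n\to\R^k$ with $k\ge1$ maps $k$ of the polytopes to a proper family of mixed degree zero, and all others to points. Up to translation, those others lie in the kernel. Their equations involve only $n-k$ variables, and the $k$ remaining equations determine the $k$ remaining variables uniquely. We call the passage to the subfamily in the kernel a \emph{reduction}. It preserves the birational type of the sparse complete intersections.

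\begin{theorem}\label{reduction}
A sparse complete intersection is not uniruled if and only if a (possibly empty) sequence of reductions leads to a proper family whose Minkowski sum has non-empty Fine interior.
\end{theorem}

For hypersurfaces, the role of the Fine interior is explained by Batyrev \cite{Bat}.

\subsection{Arbitrary mixed degree}
If the Minkowski sum is not hollow, then lattice points control all mixed volumes in which every polytope occurs.

\begin{theorem}\label{hensley}
For every $d\ge1$ there is a constant $C'(d)$ with the following property. Let $P_1,\dots,P_m$ be a proper family in $\R^{m+d}$ such that $P_{[m]}$ is not hollow. Then for all $i_1,\dots,i_d\in[m]$,
\[\MV(P_1,\dots,P_m,P_{i_1},\dots,P_{i_d})\ \le\ C'(d)\sum_{I:\ \dim P_I=|I|+d}|\iZ(P_I)|.\]
\end{theorem}

Example~\ref{ex} shows that the hypothesis on $P_{[m]}$ is needed: there the sum equals $1$, while $\MV(P_1,P_2,P_1,P_2)\ge 8k$. If the family is irreducible, or if all $P_i$ are full-dimensional, then only $I=[m]$ contributes to the sum.

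\begin{cor}
An irreducible family $P_1,\dots,P_m$ of mixed degree $s\ge2$ satisfies, for all $i_1,\dots,i_{s-1}\in[m]$,
\[\MV(P_1,\dots,P_m,P_{i_1},\dots,P_{i_{s-1}})\le C'(s-1)\,|\iZ(P_{[m]})|.\]
\end{cor}

The case $m=1$ gives back the boundedness theorem of \cite{Hen}, and the case $P_1=\dots=P_m$ that of \cite{HNP}.

\section{Proofs}

\subsection{Conventions}\label{conv}
We use \cite{KM,Kol} for singularities of pairs and \cite[Chapter~9]{Laz} for multiplier ideals $\cJ(\cdot)$.

Let $W$ be an irreducible variety defined over a countable algebraically closed field $\F\subset\C$. A complex point of $W$ is \emph{$\F$-generic} if it lies in no proper closed subset defined over $\F$. The group $\Aut(\C/\F)$ acts transitively on these points. They are dense in every irreducible subvariety that contains one of them.

Suppose that $W$ is smooth and projective, and that $(f_1,\dots,f_c)$ is an $\F$-generic tuple in a product of base point free spaces of sections defined over $\F$. The zero scheme of this tuple is smooth of codimension $c$. The incidence variety is a vector bundle over $W$, so it is irreducible. Therefore each component of the zero scheme contains $\F$-generic points of $W$, and the components are conjugate under $\Aut(\C/\F)$.

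The conclusions of our theorems spread out from the generic system to a Zariski open set of systems. So we assume that the coefficients of the Laurent polynomials $f_i$ are algebraically independent over $\Q$.

For a proper family, let $Y$ be a smooth projective toric variety whose fan refines the normal fan of $P_{[m]}$, and let $L_i$ be the line bundle of $P_i$. The monomials of $f_i$ span a base point free space of sections of $L_i$, and $\sum L_i$ is big. The zero divisors $D_i$ of the $f_i$ and the toric boundary together have simple normal crossings. The polytope of $K_Y+\sum L_i$ is $\Fine(P_{[m]})$, and its lattice points are $\iZ(P_{[m]})$. If this polytope is non-empty, a multiple of $K_Y+\sum L_i$ is effective. Otherwise $K_Y+\sum L_i$ is not pseudo-effective.

\subsection{Mixed degree zero}

\begin{proof}[Proof of Theorem~\ref{reduction}]
Recall that, for a proper family of $k$ polytopes in $\R^k$, mixed degree zero means mixed volume one. In a reduction, Bernstein's theorem therefore shows that a generic solution of the smaller system lifts to exactly one solution of the larger system. Since the components are conjugate, they correspond birationally. If the Fine interior is non-empty, adjunction gives a nonzero pluricanonical form on every component. This proves the `if' part.

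Now suppose that $X$ is not uniruled. Then the family is proper, since otherwise $X$ would have a torus factor. By induction it suffices to find one reduction when $\Fine(P_{[m]})=\emptyset$.

Run the toric minimal model program for $K_Y+\sum D_i$, see \cite[Section~15.4]{CLS}. It is an isomorphism on $\T$. It ends with a $\Q$-factorial dlt pair $(Y',\Delta')$, $\Delta'=\sum D_i'$, and a toric contraction $\varphi\colon Y'\to B$ of relative Picard number one and relative dimension $k\ge1$, such that $-(K_{Y'}+\Delta')$ is $\varphi$-ample. Restricting characters to the torus of the general fibre gives a lattice projection $\Z^n\to\Z^k$.

Call the irreducible components of intersections of the $D_i'$ \emph{strata}. By \cite[Theorems~4.16 and 4.19]{Kol} they are the lc centres, they are normal, and $(K_{Y'}+\Delta')|_S=K_S+\Delta_S$ with $\Delta_S\ge0$ for each stratum $S$. Discrepancies do not decrease during the program, and all strata on $Y$ meet $\T$. So all strata on $Y'$ meet $\T$. In particular, two components of the same intersection are disjoint, because the intersection is smooth in $\T$.

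The closure $X'$ of $X$ is a stratum. A component $G$ of a general fibre of $X'\to\varphi(X')$ is normal, and $-(K_G+\Delta_G)$ is ample for some $\Delta_G\ge0$. If $\dim G>0$, then $G$ is uniruled by \cite{MM}, and so is $X$. Hence $\varphi|_{X'}$ is generically finite. So there is $J\subseteq[m]$ with $|J|=k$ such that, at a general point of $X$, the differentials $df_j$ $(j\in J)$ are independent along the fibre of $\varphi$. It follows that $\bigcap_{j\in J}D_j'$ dominates $B$, and that each $D_j'$ with $j\in J$ is $\varphi$-ample.

Let $F$ be the fibre over a point of $B$ that is generic over the field of all coefficients. Choose a solution $z\in F\cap\T$ of the equations $f_j=0$ $(j\in J)$. For $i\in J$ put
\[C_i:=F\cap\bigcap_{j\in J\setminus\{i\}}D_j'.\]
Each of the successive intersections is normal by the above, and connected by ampleness. So $C_i$ is a smooth irreducible curve. Adjunction gives $\deg(K_{C_i}+\Delta_{C_i})<0$, hence $\deg\Delta_{C_i}<2$. Every point of $C_i\cap\T$ at which some $f_j$ with $j\notin J\setminus\{i\}$ vanishes has coefficient at least one in $\Delta_{C_i}$. So $z$ is the only such point.

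In particular, $z$ is the only solution of $f_j=0$ $(j\in J)$ in $F\cap\T$. By Bernstein's theorem the images of these $P_j$ in $\R^k$ have mixed volume one. Now let $j\notin J$. Since $f_j$ is generic with respect to $z$ and $C_i$, it has no zero on $C_i\cap\T$, and therefore every quotient of two of its monomials is constant on $C_i$. The tangent lines of the curves $C_i$ span $T_zF$. So these quotients are constant on $F\cap\T$, that is, $P_j$ projects to a point.
\end{proof}

\subsection{An integrability estimate}
In this and the next subsection we work in the following setting.

\begin{definition}\label{setting}
Let $w,b$ be positive integers and $\theta\in(0,1]\cap\Q$. A \emph{$(w,b,\theta)$-datum} consists of a smooth irreducible projective variety $W$ of dimension $w$, a base point free and big line bundle $M$, a line bundle $N$ with a nonzero section $\sigma$, and a $\Q$-divisor $\Theta$, such that:
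\begin{enumerate}
\item $N\sim_\Q K_W+\theta M+\Theta$ and $0\le\Theta\le\dv\sigma$.
\item The field $\C(W)$ is generated by finitely many functions, each of which has a positive power that is a product of small quotients. Here, a \emph{small quotient} is a quotient of two nonzero sections of some line bundle $L'$ such that a positive multiple of $bM-L'$ is effective.
\end{enumerate}
We let $\F$ be a countable algebraically closed field over which all of this is defined.
\end{definition}

The number of quotients in (2) is not bounded. For this reason we need a form of Jung's method whose bounds do not depend on the number of polynomials. The use of a closest root in its proof is familiar from subanalytic preparation theorems \cite{Par}.

A \emph{chart} is a holomorphic map $g\colon U\to\C^v$ on a polydisc $U\subset\C^v$ centred at $0$, together with a compact set $K_g\subset U$. A function on $U$ is \emph{$E$-monomial} if it is a unit times a monomial of degree at most $E$. To \emph{ramify} a chart means to compose it with $t_i\mapsto t_i^{\delta!}$, for a given $\delta$. This trivializes every covering of $U^*:=\{t\in U:t_1\cdots t_v\ne0\}$ with at most $\delta$ sheets.

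\begin{lemma}\label{jung}
For all $v,\delta$ there is $E$ with the following property. Let $\cA$ be a finite set of nonzero polynomials of degree at most $\delta$ on $\C^v$, and let $K\subset\C^v$ be compact. Then there are finitely many charts $g$ such that the sets $g(K_g)$ cover $K$ up to measure zero, and such that $\Jac g$ and all $f\circ g$ with $f\in\cA$ are $E$-monomial.
\end{lemma}

\begin{proof}
We use induction on $v$, the case $v=0$ being trivial. `Bounded' means bounded in terms of $v$ and $\delta$. After a linear change of coordinates we may assume that $\cA$ is a non-empty set of non-constant polynomials that are monic in $x_v$. Apply the induction hypothesis to the projection of $K$ and to the discriminants of the squarefree parts of all products $ff'$ with $f,f'\in\cA$. These have degree at most $4\delta^2$.

Ramify one of the resulting charts and call it $g$. The roots of the polynomials $f(g(t),x_v)$ are single-valued on $U^*$ and locally bounded on $U$, so they are holomorphic functions $\xi(t)$ on $U$. The difference $\xi-\xi'$ of two distinct roots divides one of the discriminants. Hence it is a unit times a monomial $t^\beta$ of bounded degree.

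Fix a root $\xi$ and put $y:=x_v-\xi(t)$. It suffices to cover the compact set
\[R:=\{(t,y):t\in K_g,\ (g(t),\xi(t)+y)\in K,\ |y|\le|y+\xi(t)-\xi'(t)|\text{ for all }\xi'\}.\]
On $R$ we have
\begin{equation}\label{closest}
|y+\xi-\xi'|\ge\max\bigl(|y|,\ \tfrac12|\xi-\xi'|\bigr).
\end{equation}
Choose a smooth proper toric modification of $(t,y)$-space that principalizes all ideals $(y,t^\beta)$ with $\beta$ in our bounded range. It depends only on $v$ and $\delta$. Let $\widetilde R$ be the closure in this modification of the part of $R$ in the torus. It is compact. Near a point of $\widetilde R$, the ideal $(y,t^\beta)$ is generated by one of $y$ and $t^\beta$, and by \eqref{closest} the function $x_v-\xi'=y+\xi-\xi'$ is a unit times this generator. So on a small polydisc around that point, every $f\in\cA$ and the Jacobian of the composite map are units times monomials of bounded degree. Finitely many such polydiscs cover $\widetilde R$.
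\end{proof}

The next lemma says that a small divisor which is klt at one point of a subvariety of bounded degree imposes no condition on $\sigma$ along the whole subvariety.

\begin{lemma}\label{spread}
For all $w,b,\delta$ there is a rational $\gamma=\gamma(w,b,\delta)>0$ with the following property. Given a $(w,b,\theta)$-datum, let $V\subseteq W$ be an irreducible subvariety of dimension $v$ that contains an $\F$-generic point and satisfies $M^v\cdot V\le\delta$. Then there is a birational morphism $\mu\colon W'\to W$ from a smooth projective variety, which is an isomorphism near a general point of $V$, such that the following holds.

If $\Delta\sim_\Q\lambda M$ is effective, $\lambda\le\gamma$, and $(W,\Delta)$ is klt at some point of $V$, then near the strict transform $V'$ of $V$ the section $\sigma$ lies in
\[\cO(\mu^*N+K_{W'/W})\otimes\cJ(\mu^*\Theta+\mu^*\Delta).\]
\end{lemma}

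\begin{proof}
The case $v=0$ is trivial, so let $v\ge1$. Write $q(\dv\sigma-\Theta)=\dv\tau$ with $q\ge1$ and $\tau\in H^0(qK_W+q\theta M)$ defined over $\F$. A smooth metric on $M$ turns $\nu:=|\tau|^{2/q}$ into a measure on $W$. We may assume $\lambda>0$ and write $\Delta=\alpha\dv s$ with $s\in H^0(\ell M)$ and $\alpha\ell=\lambda$. By the analytic description of multiplier ideals, we must show that the pullback of $|s|^{-2\alpha}\nu$ is integrable near $V'$.

\smallskip
\emph{Step 1: a covering family.}
Let $t_0$ be the Chow point of $V$, and let $x\in V$ be generic over the algebraic closure of $\F(t_0)$. Choose a transcendence basis of $\F(t_0,x)$ over $\F(x)$ inside $\F(t_0)$, and let $\F_1$ be the algebraic closure of the field it generates over $\F$. Then $x$ is $\F_1$-generic in $W$, and $t_0$ is algebraic over $\F_1(x)$. Take the $\F_1$-closures of $(x,t_0)$ and of $t_0$, resolve the first and shrink the second. We obtain, over $\F_1$, a smooth projective family $\cV\to T$ with irreducible fibres $V_t$ over a smooth base, and a dominant generically finite morphism $\rho\colon\cV\to W$. The point $t_0\in T$ is $\F_1$-generic, the map $V_{t_0}\to V$ is birational, and $\rho$ is \'etale at a general point of $V_{t_0}$.

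Choose $v+1$ sections of $M$ over $\F$ without a common zero on $V$. After shrinking $T$ they define $\pi\colon\cV\to\PP^v\times T$. Since $V$ contains an $\F$-generic point, $M$ is big on $V$. So $\pi_t\colon V_t\to\PP^v$ is generically finite of degree $e=M^v\cdot V\le\delta$. Resolving and shrinking again, we may assume that the ramification divisor of $\pi$ and the divisor of the pluricanonical form $\rho^*\tau$ are supported on a relative simple normal crossing divisor.

On $\cV$ we give $M$ the metric pulled back from the Fubini--Study metric. Let $\omega_t$ be the pullback to $V_t$ of the Fubini--Study volume form. In local coordinates on $T$, write $\rho^*\nu=\Phi_t\,\omega_t\,|dt|^2$.

\smallskip
\emph{Step 2: there is a rational $\varepsilon=\varepsilon(w,b,\delta)>0$ such that $\int_{V_t}\Phi_t^{1+\varepsilon}\omega_t$ is bounded for $t$ near $t_0$.}
In coordinates adapted to the normal crossing divisor, the integrand is a positive continuous function times $\prod|z_i|^{2c_i}$, with exponents independent of $t$. So it suffices to prove finiteness for $t=t_0$, and we may work over a compact subset $K$ of a standard affine chart $\C^v\subset\PP^v$.

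The generators in Definition~\ref{setting}(2) restrict to generators of $\C(V)$. Let $h$ be one of the finitely many small quotients involved. The polar divisor of $h$ on $V_{t_0}$ pushes forward to a divisor on $\PP^v$ of degree at most $L'\cdot M^{v-1}\cdot V\le b\delta$. This divisor bounds the poles of all coefficients of the characteristic polynomial of $h$ over $\C(\PP^v)$. So $h$ is a root of an irreducible polynomial in $\C[x_1,\dots,x_v][Z]$ of degree at most $\delta$ in $Z$ and at most $b\delta$ in $x$.

Let $\cA$ consist of the leading coefficients, constant coefficients and discriminants of these polynomials. They have degree at most $2b\delta^2$. Off their zeros, all conjugates of all $h$ are locally holomorphic and nowhere zero. The same then holds for roots of their products. Hence the finite part $\overline V\to\PP^v$ of the Stein factorization of $\pi_{t_0}$ is unramified there.

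Apply Lemma~\ref{jung} to $\cA$ and $K$, and ramify the charts. For each resulting chart $g$, the Jacobian is $E$-monomial with $E=E(w,b,\delta)$, and $g|_{U^*}$ has $e$ lifts to $\overline V$. Each lift extends holomorphically to $U$, and so gives a meromorphic map $U\dashrightarrow V_{t_0}$. This map is holomorphic in codimension one. By Hartogs' theorem it pulls back holomorphic pluricanonical forms to holomorphic ones. So on each sheet we have $\Phi_{t_0}\le\mathrm{const}\cdot|\Jac g|^{-2}$ on $K_g$. The sheet therefore contributes at most $\mathrm{const}\cdot\int_{K_g}|\Jac g|^{-2\varepsilon}$ to our integral. This is finite for $\varepsilon:=1/(E+1)$.

\smallskip
\emph{Step 3: integration along the fibres.}
Put $p:=1+1/\varepsilon$ and $\gamma:=1/(2p\delta)$, and let $S(t):=\max_{V_t}|s|$. This is positive for almost all $t$. In this step, the constants implied by $\lesssim$ may depend on everything except $t$, which ranges over a small ball $T_0$ around $t_0$.

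The norm of $s|_{V_t}$ under $\pi_t$ is a form $Q_t$ of degree $\ell e$ on $\PP^v$. It satisfies
\[|Q_t|\circ\pi_t\le|s|\,S(t)^{e-1}\qquad\text{and}\qquad S(t)^e\lesssim\max|Q_t|.\]
For the second inequality, note that the spaces $H^0(V_t,\ell M)$ form a vector bundle near the generic point $t_0$. On this bundle both sides are continuous, homogeneous of degree $e$, and positive off the zero section.

Next, $\int_{\PP^v}|Q|^{-2c}$ is uniformly bounded over all forms $Q$ of degree $a$ with $\max|Q|=1$, provided that $ca<1$. Indeed, after a unitary change of coordinates we may assume $Q=\prod_{i=1}^a(z_0-\xi_i(z_1,\dots,z_v))$, and H\"older's inequality in $z_0$ bounds the integral over the unit polydisc of $\C^{v+1}$. As $\alpha p\cdot\ell e\le\frac12$, we get
\[\int_{V_t}|s|^{-2\alpha p}\omega_t\ \lesssim\ S(t)^{2\alpha p(e-1)}\int_{\PP^v}|Q_t|^{-2\alpha p}\ \lesssim\ S(t)^{-2\alpha p}.\]
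H\"older's inequality and Step~2 now give $\int_{V_t}|s|^{-2\alpha}\Phi_t\,\omega_t\lesssim S(t)^{-2\alpha}$.

By the klt assumption, $|s|^{-2\alpha}$ is integrable on a product neighbourhood in $\cV$ of a general point of $V_{t_0}$. Since $|s|\le S(t)$, the function $S(t)^{-2\alpha}$ is integrable near $t_0$. So, after shrinking $T_0$, the pullback of $|s|^{-2\alpha}\nu$ is integrable on the preimage $\cV_0$ of $T_0$ in $\cV$.

\smallskip
\emph{Step 4: descent.}
Compactify $\cV$ over $\F_1$ so that $\rho$ extends. By flattening \cite{RG} and resolution there is $\mu\colon W'\to W$ over $\F_1$ such that the strict transform $\cV'\to W'$ of $\rho$ is finite and flat, hence open. The map $\mu$ does not depend on $\Delta$, and it is an isomorphism near $x$. The preimage of $\cV_0$ in $\cV'$ contains the strict transform of $V_{t_0}$, which maps onto $V'$. So its image is an open neighbourhood of $V'$ on which our measure is integrable.
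\end{proof}

\subsection{Counting sections}
Fix a $(w,b,\theta)$-datum. An irreducible subvariety $V$ that contains an $\F$-generic point is a \emph{$\lambda$-centre} if either $V=W$, or there is an effective $D\sim_\Q\lambda'M$ with $\lambda'\le\lambda$ such that $(W,D)$ is lc at a general point of $V$ and $V$ is an lc centre. For $V=W$ we put $D=0$. The following is the standard cutting step of \cite{AS}.

\begin{lemma}\label{cut}
Let $V$ be a $\lambda$-centre of dimension $v\ge1$ and let $\kappa>0$. If $M^v\cdot V>(v/\kappa)^v$, then $V$ strictly contains a $(\lambda+\kappa)$-centre.
\end{lemma}

\begin{proof}
Choose an $\F$-generic smooth point $x$ of $V$ at which $(W,D)$ is lc. If $V\ne W$, let $E$ be a divisor of log discrepancy zero with centre $V$ on a log resolution. We may assume that $E\to V$ is smooth at some point $x'$ over $x$ that lies on no other exceptional or boundary component.

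A multiple of $M$ defines a birational morphism that is an isomorphism near $x$. Apply Serre's theorems on its image and count parameters. For large $\ell$ we find a section $s_0$ of $\ell M$ whose restriction to $V$ is nonzero and has multiplicity $a>\ell v/\kappa$ at $x$. We also find sections $s_1,s_2,\dots$ of $\ell M$ that generate the ideal of $V$ near $x$. Let $\mathfrak a$ be the ideal generated by all the $s_i$.

If $V=W$, let $u$ be the order at $x$. Otherwise let $u$ be the monomial valuation at $x'$ that has weight $a$ on the equation of $E$ and weight $1$ on $v$ functions on $W$ inducing coordinates on $V$ at $x$. In both cases $u$ is centred at $x$, has log discrepancy $v$ for $(W,D)$, and satisfies $u(\mathfrak a)\ge a$. So for small rational $\varepsilon>0$, the log canonical threshold $c$ of $\mathfrak a$ at $x$ with respect to $(1-\varepsilon)D$ satisfies $0<c<\kappa/\ell$.

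Add to $(1-\varepsilon)D$ the average of many general members of the linear system spanned by the $s_i$, multiplied by $c$. The resulting pair is lc at $x$. It has an lc centre through $x$ inside the zero set of $\mathfrak a$, and this centre is strictly contained in $V$.
\end{proof}

\begin{proposition}\label{key}
There is a rational $\eta=\eta(w,b,\theta)\in(0,1)$ with the following property. Let $x\in W$ be $\F$-generic, and let $D_1\sim_\Q\eta M$ be an effective $\Q$-divisor that does not contain $x$. Then $N$ has a section that is nonzero at $x$ and vanishes at every point where $D_1$ has multiplicity at least $w+1$.
\end{proposition}

\begin{proof}
The assertion is invariant under $\Aut(\C/\F)$, so it suffices to prove it for one $x$. Put $\gamma_0:=\min(\theta/2,\gamma(w,b,1))$ and $\delta_0:=1$. For $v=1,\dots,w$ put
\[\kappa_v:=\frac{\gamma_{v-1}}{2w},\qquad\delta_v:=\lceil(v/\kappa_v)^v\rceil,\qquad\gamma_v:=\min\bigl(\gamma_{v-1},\gamma(w,b,\delta_v)\bigr).\]
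Let $\eta:=\gamma_w/4$. Start with $V=W$, and apply Lemma~\ref{cut} with $\kappa=\kappa_v$ as long as $M^v\cdot V>\delta_v$, where $v=\dim V$. We end with a $(\gamma_v/2)$-centre $V$ of some dimension $v$ such that $M^v\cdot V\le\delta_v$. Let $D$ be its divisor, and take $\mu$ and $V'$ from Lemma~\ref{spread}. Choose an $\F$-generic point $x\in V$ near which $\mu$ is an isomorphism. Note that $\sigma(x)\ne0$.

Recall that a multiplier ideal vanishes at every point where the divisor has multiplicity at least $w$. If $V=W$, then Lemma~\ref{spread} and the birational transformation rule give $\sigma\in H^0(N\otimes\cJ(D_1))$, and we are done.

Let $V\ne W$. A multiple of $\mu^*M$ defines a morphism that is an isomorphism near $x$. So $\mu^*M\sim_\Q A+G$, where $A$ and $G$ are effective $\Q$-divisors not containing $V'$, and $A$ is ample. Then $A+G=\mu^*G_0$ for some effective $G_0\sim_\Q M$. Let $\mathcal I$ be the ideal of $V'$, and choose $\ell$ such that $\mathcal I\otimes\cO(\ell A)$ is globally generated. For small rational $\varepsilon>0$ put
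\[\Gamma:=\mu^*\Theta+(1-\varepsilon)\mu^*(D+D_1)+\eta G,\qquad\cJ_1:=\cJ(\Gamma),\qquad\cJ_2:=\cJ(\Gamma;\mathcal I^{\eta/\ell}).\]
The sheaf $\cJ_1/\cJ_2$ is supported on $V'$. Since $V$ is an lc centre of $(W,D)$, we have $\cJ_2\subseteq\mathcal I$ once $\varepsilon$ is small enough.

Let $N':=\mu^*N+K_{W'/W}$. Lemma~\ref{spread} applies to $\Delta=(1-\varepsilon)(D+D_1)+\eta G_0$, because $\gamma_v/2+2\eta\le\gamma_v$. It shows that $\sigma$ lies in $N'\otimes\cJ_1$ near $V'$. So $\sigma$ defines a global section of $N'\otimes(\cJ_1/\cJ_2)$. Moreover, $N'-K_{W'}-\Gamma-\eta A\sim_\Q\theta'\mu^*M$ with $\theta'\ge\theta-\gamma_v>0$. Nadel vanishing gives $H^1(W',N'\otimes\cJ_2)=0$. Hence there is $\sigma'\in H^0(W',N'\otimes\cJ_1)$ that agrees with $\sigma$ on $V'$. It descends to a section of $N\otimes\cJ((1-\varepsilon)D_1)$ that is nonzero at $x$. For $\varepsilon\le1/(w+1)$ this section vanishes at the required points.
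\end{proof}

\begin{proposition}\label{count}
Let $1\le c<w$ and $d=w-c$. Let $L_1,\dots,L_c$ be line bundles on $W$ over $\F$ such that each $M-L_i$ is effective. Let $(f_1,\dots,f_c)$ be an $\F$-generic tuple in base point free spaces of sections of the $L_i$ defined over $\F$. Then each component $X$ of its zero scheme $Z$ satisfies
\[M^d\cdot X\le\Bigl(\frac{2(w+2)}{\eta}\Bigr)^w\,h^0(X,N|_X).\]
\end{proposition}

\begin{proof}
The components are conjugate, so we may prove the inequality for $Z$ instead. Choose points $y_1,\dots,y_g\in Z$, with $g\le h^0(Z,N|_Z)$, such that every section of $N$ that vanishes at them vanishes on $Z$. Let $k$ be a large integer such that $\ell:=\eta k/2$ is an integer. Consider two subspaces of $H^0(W,2\ell M)$. The space $S_1$ consists of the sections of multiplicity at least $(w+2)k$ at every $y_i$. The space $S_2$ consists of the sections of multiplicity at least $k$ along every component of $Z$.

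We claim that $S_1\subseteq S_2$. Otherwise some $s\in S_1$ has multiplicity less than $k$ at a point $x\in Z$ that is $\F$-generic in $W$. The $\F$-derivations of $\C$ act on $H^0(W,2\ell M)$ through the coefficients. By the Leibniz rule they lower the multiplicity at any point by at most one. Let $z_1,\dots,z_w$ be \'etale coordinates over $\F$. Their values $a_j$ at $x$ are algebraically independent over $\F$, so there are derivations $\partial_i$ with $\partial_i(z_j-a_j)=-\delta_{ij}$. On the leading form of a section at $x$, these act as partial derivatives up to sign. So after fewer than $k$ differentiations we get a section $s'$ with $s'(x)\neq0$ and with multiplicity at least $(w+1)k$ at every $y_i$. Proposition~\ref{key} for $D_1=\frac1k\dv s'$ now contradicts the choice of the $y_i$. This proves the claim.

The codimension of $S_1$ is at most $g\,((w+2)k)^w/w!+O(k^{w-1})$. To estimate that of $S_2$, multiply each $f_i$ by a nonzero section of $M-L_i$ over $\F$, to get $f_i'\in H^0(M)$. Let $f_0'\in H^0(M)$ be nonzero and defined over $\F$. In the local ring of each component of $Z$, the section $f_0'$ is a unit and $f_1',\dots,f_c'$ form a regular system of parameters. A multiple of $M$ maps $Z$ birationally onto its image. So, for $\ell$ sufficiently divisible, there are $(M^d\cdot Z)\,\ell^d/d!+O(\ell^{d-1})$ sections of $\ell M$ whose restrictions to $Z$ are independent. Multiply them by the $\binom{\ell+c}{c}$ monomials of degree $\ell$ in $f_0',\dots,f_c'$. A nontrivial linear combination of these products has multiplicity at most $\ell<k$ along some component of $Z$. So they are independent modulo $S_2$. Comparing codimensions as $k\to\infty$ gives
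\[\frac{(\eta/2)^w}{c!\,d!}\,M^d\cdot Z\le\frac{(w+2)^w}{w!}\,g.\qedhere\]
\end{proof}

\subsection{Birational boundedness}\label{codim}
Let the family be proper, and replace $X$ by its closure in $Y$. Choose $i_1,\dots,i_d\in[m]$ such that $L_{i_1}\cdots L_{i_d}\cdot X$ is maximal. This number is positive, since $\sum L_i$ is big and $X$ contains a generic point of $Y$. Put $I:=\{i_1,\dots,i_d\}$ and $L:=\sum_{i\in I}L_i$. Let $W$ be the component of $\bigcap_{j\notin I}D_j$ that contains $X$, with $W=Y$ if $I=[m]$. Then
\[w:=\dim W=d+|I|\le2d,\qquad K_W+L=\Bigl(K_Y+\sum_{i=1}^mL_i\Bigr)\Big|_W.\]
On $W$ we have
\begin{equation}\label{big}
L^w\ \ge\ L_{i_1}\cdots L_{i_d}\cdot\prod_{i\in I}L_i\ >\ 0,
\end{equation}
so $L$ is big on $W$. Let $\F$ be the algebraic closure of the field generated by the coefficients of the $f_j$ with $j\notin I$. Then $W$ is defined over $\F$, and $X$ is a component of the zero scheme of the $\F$-generic tuple $(f_i)_{i\in I}$.

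We need the following consequence of the nonvanishing theorem of \cite{BCHM} and the effective Iitaka fibration theorem for big boundaries of Hacon and Xu \cite{HX}.

\begin{theorem}[\cite{BCHM,HX}]\label{hx}
For every $w$ there is an even integer $r>0$ with the following property. Let $(W,B)$ be a projective klt pair of dimension $w$ such that $B$ is big with all coefficients $\frac12$, and $K_W+B$ is pseudo-effective. Then $H^0(W,r(K_W+B))\ne0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $r=r(d)$ be a common multiple of the integers in Theorem~\ref{hx} for $w\le2d$. Suppose that $X$ is not uniruled. By Theorem~\ref{reduction} we may assume that the family is proper and that a multiple of $K_Y+\sum L_i$ has a monomial section. As $W$ meets $\T$, a multiple of $K_W+L$ is effective. Apply Theorem~\ref{hx} to half of a general member of $|2L|$. We get a nonzero section $\sigma$ of $N:=r(K_W+L)$, which we may choose over $\F$.

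Replace $W$ by a smooth birational model over $\F$ on which
\[|r(K_W+(w+2)L)|=|M|+F,\]
where $M$ is base point free and $F$ is the fixed part. We pull back $L$, the $L_i$ and the $f_i$, and we regard $\sigma$ as a section of $N=r(K_W+L)$ on the new model. This replaces $X$ by a smooth birational model, and $N|_X=rK_X$ by adjunction.

Let $\pi\colon W\to\PP^w$ be given by general sections of $L$. By Grauert--Riemenschneider and Kawamata--Viehweg vanishing, $\pi_*\cO(K_W)\otimes\cO(w+1)$ is $0$-regular, hence globally generated. So $|K_W+(w+1)L|$ separates the points of a general fibre of $\pi$, and $|K_W+(w+2)L|$ is birational. Thus $|M|$ is birational, and condition (2) of Definition~\ref{setting} holds with $b=1$.

Put $\Sigma:=\dv\sigma$ and $a:=r(w+1)$. The system $|M|+F$ contains $\Sigma+|aL|$. Therefore $F\le\Sigma$ and $M\sim(\Sigma-F)+aL$. In particular, $M-L_i$ is effective for $i\in I$. The divisor
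\[\Theta:=\Bigl(1-\frac1r-\frac1a\Bigr)\Sigma+\frac1aF\]
satisfies $0\le\Theta\le\Sigma$ and
\[K_W+\frac1aM+\Theta\ \sim_\Q\ K_W+L+\Bigl(1-\frac1r\Bigr)\Sigma\ \sim_\Q\ N.\]
So we have a $(w,1,1/a)$-datum, and Proposition~\ref{count} gives $M^d\cdot X\le C(d)\,p_r(X)$. Since $X$ contains an $\F$-generic point, $|M|$ maps it birationally onto a variety of degree $M^d\cdot X$. A general linear projection gives the required hypersurface.
\end{proof}

\subsection{Arbitrary mixed degree}
We will use the following exchange property of intersection numbers. Similar statements are known for log-concave polynomials \cite{ALOVV}.

\begin{lemma}\label{exchange}
Let $H_1,\dots,H_w$ and $B_1,\dots,B_w$ be nef classes on a smooth irreducible projective variety of dimension $w$, with $\Pi:=H_1\cdots H_w>0$. Suppose that replacing any one $H_i$ in this product by any $B_j$ gives at most $\kappa\Pi$. Then $B_1\cdots B_w\le2^{w(w-1)}\kappa^w\Pi$.
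\end{lemma}

\begin{proof}
By continuity we may assume that all classes are rational and ample. For ample classes on a surface, the Hodge index theorem gives $(AB)(H^2)\le2(AH)(BH)$. Take $H=(AD)C+(AC)D$ and use $H^2\ge2(AD)(AC)(CD)$. This yields
\begin{equation}\label{four}
(AB)(CD)\le2\bigl((AC)(BD)+(AD)(BC)\bigr).
\end{equation}
We use induction on $w$, the case $w=1$ being trivial. Renumber the $H_i$ so that $\Pi':=B_1H_2\cdots H_w$ is the largest product obtained by replacing one factor by $B_1$. For $i\ge2$, apply \eqref{four} to $B_1,B_j,H_1,H_i$ on a surface cut out by multiples of the remaining $H$'s. We get
\[\Bigl(B_1B_j\prod_{l\ne1,i}H_l\Bigr)\,\Pi\le4\,\Pi'\,\kappa\Pi.\]
So on a smooth member of a multiple of $B_1$, the classes $H_2,\dots,H_w$ and $B_2,\dots,B_w$ satisfy the hypothesis with $4\kappa$ in place of $\kappa$. Hence $B_1\cdots B_w\le2^{(w-1)(w-2)}(4\kappa)^{w-1}\Pi'$. Finally, $\Pi'\le\kappa\Pi$.
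\end{proof}

\begin{proof}[Proof of Theorem~\ref{hensley}]
Let $A_i:=P_i\cap\Z^n$ and $Z:=D_1\cap\dots\cap D_m\subset Y$. The mixed volumes in question are the numbers $L_{j_1}\cdots L_{j_d}\cdot Z$. Let $X$ be a component of $Z$, and choose $i_1,\dots,i_d$, $I$, $L$ and $W$ as in Subsection~\ref{codim}. The components of $Z\cap W$ are conjugate over $\F$. So $i_1,\dots,i_d$ also maximize the intersection number with $Z\cap W$.

Let $H_1,\dots,H_w$ be the factors of the middle term of \eqref{big}. Every $L_i$ with $i\in I$ occurs at least twice among them. So replacing one factor by any $L_j$ gives a number of the form $L_{j_1}\cdots L_{j_d}\cdot(Z\cap W)$, which is at most $H_1\cdots H_w$. By Lemma~\ref{exchange} and \eqref{big}, we have on $W$
\[L_j\cdot L^{w-1}\le d^{w-1}2^{w(w-1)}L^w\qquad\text{for all }j\in[m].\]
By Siu's criterion \cite[Theorem~2.2.15]{Laz}, $bL-L_j$ is big whenever $bL^w>w\,L_j\cdot L^{w-1}$. So it is big on $W$ for all $j$, with some $b=b(d)$.

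The field $\C(W)$ is generated by the coordinates of $\T$. Since $\dim P_{[m]}=n$, each coordinate has a positive power that is a product of quotients $x^a/x^{a'}$ with $a$ and $a'$ in a common $A_j$. An interior lattice point of $P_{[m]}$ gives a nonzero section $\sigma$ of $N:=K_W+L$. So with $M:=L$ and $\Theta:=0$ we have a $(w,b,1)$-datum. Proposition~\ref{count} gives, for all $j_1,\dots,j_d$,
\[L_{j_1}\cdots L_{j_d}\cdot X\ \le\ L^d\cdot X\ \le\ C'(d)\,p_1(X).\]

It remains to sum over the components. By Serre duality and \cite[Theorem~9.2.7]{CLS}, the cohomology of $K_Y+\sum_{j\in J}L_j$ is concentrated in degree $n-\dim P_J$, where it has dimension $|\iZ(P_J)|$. The Koszul resolution of $K_Z$ therefore yields, for any proper family,
\begin{equation}\label{koszul}
h^0(Z,K_Z)\le\sum_{J\subseteq[m]}h^{m-|J|}\Bigl(Y,K_Y+\sum_{j\in J}L_j\Bigr)=\sum_{J:\ \dim P_J=|J|+d}|\iZ(P_J)|.
\end{equation}
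This completes the proof.
\end{proof}

\end{document}
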